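# Four states suffice: the exact threshold for non-semialgebraic translation-invariant marginals in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_d$ be the set of nearest-neighbour marginals of translation-invariant distributions on $\mathbb Z^2$ with $d$ states per site. Wang and Navascués proved that $M_d$ is a polytope for $d\le3$, and that for $d\ge 2947$ it is not semialgebraic and has a curved piece of boundary. We prove that $M_d$ is not semialgebraic for any $d\ge4$, which determines the threshold exactly. We obtain a curved piece for every $d\ge5$. If next-to-nearest neighbours are included, both phenomena occur for every $d\ge3$, which is optimal. We also show that the exact ground-state energy problem is undecidable for one fixed alphabet.

## 1. Previous and new results

Let $A$ be an alphabet of $d$ letters, and let $\omega\in A^{\mathbb Z^2}$ be distributed according to a translation-invariant (TI) probability measure $\mu$. For letters $s,t$ put $m(s)=\mu(\omega_{0,0}=s)$ and

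$$
\begin{aligned}
h(st)&=\mu(\omega_{0,0}=s,\ \omega_{1,0}=t), & v(st)&=\mu(\omega_{0,0}=s,\ \omega_{0,1}=t),\\
u(st)&=\mu(\omega_{0,0}=s,\ \omega_{-1,1}=t), & w(st)&=\mu(\omega_{0,0}=s,\ \omega_{1,1}=t).
\end{aligned}
$$

Horizontal pairs are thus read from left to right, and all other pairs from bottom to top. Let $M_d$ be the set of all possible $(h,v)$, and $M_d^\times$ the set of all possible $(h,v,u,w)$. Both are compact and convex. The minimum of a linear functional on $M_d$ is the ground-state energy per site of the corresponding nearest-neighbour Hamiltonian [1].

### Previous results

Wang and Navascués [1] proved the following.

* $M_2$, $M_3$ and $M_2^\times$ are polytopes. These proofs are computer-assisted.
* For $d\ge2947$, $M_d$ is not semialgebraic. It also has a *curved piece*: some face of $M_d$ has a planar linear image whose boundary contains a smooth, strictly convex arc.
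* Computing the ground-state energy exactly is undecidable when $d$ is part of the input.

They asked how far $2947$ can be lowered. They also asked whether, for some small $d$, the set fails to be a polytope but still has a semidefinite description. We know of no improvement of their bound for non-semialgebraicity.

There are several related results. Chazottes, Gambaudo, Hochman and Ugalde [2] showed that every effective convex set is a linear image of a face of the set of marginals on a sufficiently large window. This gives no small value of $d$. Kanamori [3] found infinite series of ground states in an Ising model with further-neighbour interactions on the honeycomb lattice. Miękisz [4] built a square-lattice model, with up to five-body interactions, whose ground-state densities fill an arc of a parabola. For *quantum* Hamiltonians, the ground-state energy density problem is undecidable at fixed local dimension [5].

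### New results

Take $A=\{a,b,D,E\}$ and call the following horizontal and vertical pairs *allowed*:

$$
H_4=\{Ea,ED,aa,aD,Db,DE,bb,bE\},\qquad V_4=\{EE,aa,aD,Db,bb,Da,ba,bD\}.
$$

Define linear functionals on $M_4$ by

$$
p=m(E),\qquad \delta=\sum_{st\notin H_4}h(st)+\sum_{st\notin V_4}v(st),\qquad r=\frac{v(Da)+v(bD)}2+3\delta ,
$$

and let $e(\lambda)=\min_{M_4}(r-\lambda p)$.

**Theorem 1.** *For every integer $n\ge4$,*

$$
e(\lambda)=\frac1{n(n-1)}-\frac\lambda n\qquad\text{whenever}\qquad \frac2{n-1}\le\lambda\le\frac2{n-2}.
$$

*Consequently, for every $d\ge4$, the set $M_d$ is not semialgebraic. It is not even definable in an o-minimal expansion of the real field.*

Together with the cases $d\le3$ from [1], this gives

$$
M_d\text{ is a polytope}\iff M_d\text{ is semialgebraic}\iff d\le3 .
$$

Sets with a semidefinite description are semialgebraic, so the second question of [1] has a negative answer.

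**Theorem 2.** *For every $d\ge5$ there are a face of $M_d$ and linear functionals $p,c$ such that, for each $p_0\in(0,\frac15]$, the minimum of $c$ on this face subject to $p=p_0$ is $p_0^2/(1-3p_0)$. In particular, $M_d$ has a curved piece and uncountably many extreme points.*

**Theorem 3.** *For every $d\ge3$, the set $M_d^\times$ is not semialgebraic and has a curved piece.*

Both assertions of Theorem 3 are sharp, since $M_2^\times$ is a polytope.

**Theorem 4.** *There are a fixed $d$ and fixed rational linear functionals $F,p$ on $M_d$ such that no algorithm decides, given rationals $\lambda$ and $\eta$, whether $\min_{M_d}(F-\lambda p)=\eta$.*

None of the proofs uses a computer. The results of [1] are used only for the sharpness statements. We do not determine whether $M_4$ has a curved piece, so the threshold for that property is either $4$ or $5$.

The curved pieces rely on the fact that the density of crossings of two families of lines is the product of their densities. This idea appears in [4], and more recently in [6, 7]. The configurations that attain our curves are encodings of the Sturmian lattices of Akiyama, Hamada and Ito [6]. What is new in that part is that the quadratic relation can be enforced by linear conditions on pair marginals with so few letters.

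## 2. Conventions

The *density* of a finite pattern is the probability that it occurs at a given position. We use five standard facts.

1. **Counting.** Suppose a translation-covariant rule maps the occurrences of a pattern $P$ injectively to occurrences of a pattern $Q$. Then the density of $P$ is at most that of $Q$. Equality holds exactly when, almost surely, every occurrence of $Q$ arises in this way. The same holds for countable families of patterns.
2. **Recurrence.** Almost surely, a word that occurs in a row occurs in that row infinitely often in both directions.
3. **Averaging.** Any weak limit of averages of the translates of a configuration over large squares is a TI measure. If a pattern has a frequency in the configuration, this frequency is its density.
4. **Faces.** If a linear inequality holds on a face of a convex set, the points of that face where equality holds again form a face.
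5. **Monotonicity.** $M_d$ is identified with the face of $M_{d+1}$ on which the extra letter has density zero, and likewise for $M_d^\times$. It therefore suffices to prove Theorems 1–3 for the smallest $d$ stated.

Statements about random configurations are meant almost surely.

## 3. Four letters: proof of Theorem 1

When all pairs are allowed, the letter $E$ forms vertical walls. Between two walls a marker $D$ moves one step left per row, and it can be reset only by paying for the pairs $Da$ and $bD$. Walls at spacing $n$ therefore force a cost of order $1/n^2$ per site. We now make this exact, for arbitrary TI measures.

### 3.1 A family of inequalities

For $k\ge0$, let $f_k$ and $g_k$ be the densities of the horizontal words $Ea^kD$ and $Db^kE$.

**Lemma 5.** *Every TI measure on $\{a,b,D,E\}^{\mathbb Z^2}$ satisfies*

$$\sum_{k\ge0}(k+1)(f_k+g_k)\le1, \tag{1}$$

$$\sum_{k\ge0}f_k\ge p-\delta,\qquad \sum_{k\ge0}g_k\ge p-\delta, \tag{2}$$

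$$f_k\le v(Da)+\delta,\qquad g_k\le v(bD)+\delta\qquad(k\ge0). \tag{3}$$

*Proof.* Delete the last letter from every occurrence of $Ea^kD$ and of $Db^kE$, for all $k$. The remaining sets of sites are pairwise disjoint. This gives (1).

Rotating the plane by $180^\circ$ and exchanging $a$ with $b$ preserves $H_4$ and $V_4$. It exchanges $f_k$ with $g_k$, and $v(Da)$ with $v(bD)$. So it suffices to prove (2) and (3) for $f$.

From an $E$, read to the right until the first letter other than $a$, which exists by recurrence. If this letter is not $D$, then it and its left neighbour form one of the forbidden pairs $Eb,EE,ab,aE$. Different $E$'s lead to different occurrences of such pairs. This gives (2).

Call an occurrence of $Ea^kD$ *interrupted* if at least one of the following holds:

* some vertical pair whose lower site lies in the occurrence is forbidden or equals $Da$;
* the word of length $k+2$ directly above the occurrence contains a forbidden horizontal pair.

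The occurrences of the words $Ea^kD$, $k\ge0$, are pairwise disjoint. Hence the densities $\iota_k$ of the interrupted occurrences satisfy

$$\sum_{k\ge0}\iota_k\le v(Da)+\delta. \tag{4}$$

Above an uninterrupted occurrence lies a word that starts with $E$, ends with $b$, and has $k$ letters from $\{a,D\}$ in between. It contains none of $Eb,ab,Da,DD$. Therefore $k\ge1$, and the word is $Ea^{k-1}Db$. It follows that $f_0=\iota_0$ and that $f_k\le f_{k-1}+\iota_k$ for $k\ge1$. With (4), this gives (3). ∎

Put $\rho=\frac12(v(Da)+v(bD))$ and let $n\ge3$. Using first (1) and (2), and then (3), we get

$$
2n(p-\delta)-1\ \le\ \sum_{k\ge0}(n-1-k)(f_k+g_k)\ \le\ 2(\rho+\delta)\sum_{k=0}^{n-2}(n-1-k)\ =\ n(n-1)(\rho+\delta). \tag{5}
$$

Since $2n\le n(n-1)$ and $r=\rho+3\delta$, every point of $M_4$ satisfies

$$
r-\frac{2}{n-1}\,p\ \ge\ -\frac1{n(n-1)}+\delta\ \ge\ -\frac1{n(n-1)}. \tag{$I_n$}
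$$

### 3.2 Matching configurations

For $n\ge3$, let $\xi_n$ be the periodic configuration whose rows repeat the word $Ea^kDb^{n-2-k}$, with the $E$'s aligned. Going upwards, $k$ runs cyclically through $n-2,n-3,\dots,0$. For example, a period cell of $\xi_5$ is

$$
\begin{matrix}
E&D&b&b&b\\
E&a&D&b&b\\
E&a&a&D&b\\
E&a&a&a&D
\end{matrix}
$$

All pairs in $\xi_n$ are allowed. There is one vertical pair $Da$ and one vertical pair $bD$ per period cell, both at the step from $k=0$ to $k=n-2$. Averaging $\xi_n$ therefore gives

$$(p,r)=\Big(\frac1n,\ \frac1{n(n-1)}\Big).$$

For $n\ge4$, this point gives equality in both $(I_n)$ and $(I_{n-1})$. If $\frac2{n-1}\le\lambda\le\frac2{n-2}$, then $r-\lambda p$ is a convex combination of the left sides of these two inequalities. So $\xi_n$ minimises $r-\lambda p$, which proves the formula for $e(\lambda)$.

The set of points of $(0,1)$ at which $e$ is not differentiable is therefore $\{2/j: j\ge3\}$. This set is first-order definable from $M_4$ over the real field. If $M_4$ were definable in an o-minimal structure, the set would be a finite union of points and intervals, which it is not. By the Tarski–Seidenberg theorem, the semialgebraic sets form an o-minimal structure. This proves Theorem 1. ∎

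### 3.3 The minimisers

The next lemma is needed only for Theorem 4.

**Lemma 6.** *Let $n\ge4$ and $\frac2{n-1}<\lambda<\frac2{n-2}$. Every TI measure minimising $r-\lambda p$ gives positive density to the word $Ea^{n-2}DE$.*

*Proof.* A minimiser gives equality throughout $(I_n)$ and $(I_{n-1})$. Hence $\delta=0$ and $p=1/n$, and equality holds throughout (5) for both $n$ and $n-1$.

Equality for $n-1$ gives $g_k=0$ for all $k\ge n-1$. Equality for $n$ gives $f_0=\dots=f_{n-2}=v(Da)$. This common value is positive, by (2) and (3). Since $\iota_0=f_0=v(Da)$, inequality (4) shows that no occurrence with $k\ge1$ is interrupted.

Because $\delta=0$, the $E$'s fill whole columns, and every occurrence of $Ea^{n-2}D$ extends to $Ea^{n-2}Db^lE$ for some $l\ge0$. Going up $n-2$ rows, the word between the same two columns becomes $EDb^{l+n-2}E$. Since $g_k=0$ for $k\ge n-1$, we must have $l=0$. ∎

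## 4. Five letters: proof of Theorem 2

### 4.1 Two tools

Both tools are used again in Section 5.

**Lemma 7.** *Let $\mu$ be ergodic for the $\mathbb Z^2$-action. Suppose that the set of positions of $E$ in row $1$ is almost surely a translate of the set of positions of $E$ in row $0$. If the event $R$ is invariant under horizontal translations, then*

$$\mu(R\cap\{\omega_{0,0}=E\})=\mu(R)\,m(E).$$

*Proof.* The frequency $\theta$ of $E$ in row $0$ exists by Birkhoff's theorem. It is invariant under horizontal translations and, by hypothesis, under vertical ones. Hence $\theta=m(E)$ almost surely. The left side equals $\mathbb E\big[\mathbf 1_R\,\frac1T\sum_{x=1}^T\mathbf 1_{\{\omega_{x,0}=E\}}\big]$ for every $T$. Let $T\to\infty$. ∎

**An array of integers.** Fix a real number $N\ge2$. For $i,j\in\mathbb Z$ put

$$n_i=\lfloor iN\rfloor,\qquad \varepsilon(i,j)=n_{i+j}-n_i-n_j\in\{0,1\}.$$

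*Band $j$* consists of the rows $y$ with $n_j\le y<n_{j+1}$. Every band has at least two rows. For $y$ in band $j$ and $i\in\mathbb Z$, define

$$k(i,y)=n_{i+j+1}-n_i-y-1,\qquad l(i,y)=n_{i+1}-n_i-k(i,y).$$

Direct substitution gives three properties.

* **(P1)** $k(i,y)+l(i,y)=n_{i+1}-n_i\ge2$.
* **(P2)** Within a band, moving up one row decreases $k$ by one and increases $l$ by one.
* **(P3)** In the last row of band $j-1$ we have $k(i,y)=\varepsilon(i,j)$. In the first row of band $j$ we have $l(i-1,y)=1-\varepsilon(i,j)$.

In particular, $k,l\ge0$ everywhere. Moreover, $k=0$ can occur only in the last row of a band, and $l=0$ only in the first.

### 4.2 The face

Take $A=\{a,b,D,E,X\}$. The allowed horizontal pairs are

$$Ea,\ aa,\ aD,\ Db,\ bb,\ bE,\ DE,\ EX,\ XX,\ XD.$$

The allowed vertical pairs are of two kinds:

$$\text{passive: } EE,\ aa,\ aX,\ aD,\ Db,\ bb;\qquad\text{active: } ba,\ ED,\ ab,\ DE,\ Ea,\ XD,\ XE,\ Da.$$

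For reference, these rules give the following possible neighbours.

| letter | to its left | to its right | above it |
|---|---|---|---|
| $a$ | $E,a$ | $a,D$ | $a,X,D,b$ |
| $b$ | $D,b$ | $b,E$ | $b,a$ |
| $D$ | $a,X$ | $b,E$ | $b,E,a$ |
| $E$ | $b,D$ | $a,X$ | $E,D,a$ |
| $X$ | $E,X$ | $X,D$ | $D,E$ |

Start with the face of $M_5$ on which only allowed pairs occur. We pass to smaller faces in three steps. These force every active pair other than $ba$ to lie in one of the blocks

$$
\alpha=\begin{bmatrix}D&b&E\\ E&a&D\end{bmatrix},\qquad
\beta=\begin{bmatrix}a&D&E&a\\ E&X&X&D\end{bmatrix}.
$$

**Step 1.** The only allowed word above $XX$ is $DE$. Hence $XXX$ cannot occur, and $m(X)\ge2h(XX)$. Impose

$$m(X)=2h(XX). \tag{6}$$

Now every $X$ lies in a word $EXXD$, with $DE$ above $XX$. By the table, the letters above the first and last sites of this word are both $a$. So every $X$ lies in a block $\beta$.

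**Step 2.** By Step 1, each of $v(Ea)$, $v(Da)$ and $h(DE)$ is at least $h(XX)$. Impose

$$v(Ea)=v(Da)=h(DE)=h(XX). \tag{7}$$

Now the vertical pairs $Ea,Da$ and the horizontal pair $DE$ occur only in their positions in $\beta$.

**Step 3.** Consider a vertical pair $ED$. The letter to the right of its $E$ is not $X$, because in $\beta$ that $E$ has $a$ above it. So this letter is $a$. By the table, the letter above this $a$ is $b$. Thus every vertical pair $ED$ has a vertical pair $ab$ on its right.

Next consider a vertical pair $DE$. The letter to the left of its $E$ is not $D$, because a horizontal $DE$ has $XX$ below it. So this letter is $b$. By the table, the letter below this $b$ is $a$. Thus every vertical pair $DE$ has a vertical pair $ab$ on its left.

Hence $v(ab)\ge v(ED)$ and $v(ab)\ge v(DE)$. Impose

$$v(ab)=v(ED)=v(DE). \tag{8}$$

Now the vertical pairs $ED,ab,DE$ occur only in blocks $\alpha$.

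Let $\mathcal F$ be the resulting face. The argument shows that a measure has its marginals in $\mathcal F$ exactly when certain finite patterns are almost surely absent. This property passes to almost every ergodic component.

### 4.3 The quadratic relation

Call a block $\alpha$, a block $\beta$, or a single vertical pair $ba$ a *piece*. Every active pair lies in exactly one piece.

The last column of a piece is $DE$, $Da$ or $ba$. The next column therefore has its lower letter in $\{b,E\}$ and its upper letter in $\{a,D,X\}$. It must be $ba$, $Ea$ or $ED$, so it is active.

The first column of a piece is $ED$, $Ea$ or $ba$. The preceding column has its lower letter in $\{b,D\}$ and its upper letter in $\{a,E,X\}$. It must be $ba$, $Da$ or $DE$, so it is active too.

Thus two consecutive rows either consist entirely of passive pairs or form a concatenation of pieces. In the first case their $E$'s have the same positions. In the second case the upper $E$'s are the lower ones shifted two steps to the right.

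Let $q$ be the probability that rows $0$ and $1$ are in the second case. Let $c_\alpha,c_\beta$ be the densities of the two blocks, and define the linear functionals

$$p=m(E),\qquad c=v(ED)+v(Ea)=c_\alpha+c_\beta.$$

Horizontal pairs that enter the set $\{a,X\}$ have the same density as those that leave it. This gives $m(D)=p$, and hence

$$v(Db)=p-v(DE)-v(Da)=p-c.$$

The same balance for the letter $b$ in the vertical direction gives $v(ba)=v(Db)+v(ab)=p-c+c_\alpha$. Therefore

$$q=v(ba)+3c_\alpha+4c_\beta=p+3c.$$

For an ergodic measure, Lemma 7 also gives $c=pq$. Then $q(1-3p)=p$. Since $0\le q\le1$, it follows that $p\le\frac14$ and

$$c=\varphi(p),\qquad\text{where }\ \varphi(p)=\frac{p^2}{1-3p}.$$

We have $\varphi''(p)=2/(1-3p)^3>0$ on $[0,\frac14]$. Ergodic decomposition and Jensen's inequality now yield

$$c\ge\varphi(p)\quad\text{on }\mathcal F. \tag{9}$$

### 4.4 The bound is attained

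Fix $N\ge2$ and use the array of Section 4.1. For $y$ in band $j$, let row $y$ be the concatenation of the words

$$E\,a^{k(i,y)+1}\,D\,b^{l(i,y)}\qquad(i\in\mathbb Z),$$

with the $i$-th word starting in column $n_i+3i+2j$. The lengths match by (P1). In the last row of each band, replace $aa$ by $XX$ in every word with $k=1$.

All horizontal pairs are allowed. By (P2), all vertical pairs within a band are passive.

Now consider the last row of band $j-1$ and the first row of band $j$. Let $x$ be the column of the $i$-th lower $E$, so that the $i$-th upper $E$ is in column $x+2$. By (P3), a block starts in column $x$. It is $\alpha$ if $\varepsilon(i,j)=0$, and $\beta$ if $\varepsilon(i,j)=1$. Consecutive blocks start at least five columns apart, and all columns between them are $ba$.

Finally, a horizontal pair $DE$ occurs only where $l=0$, and therefore only inside a block $\beta$.

Averaging this configuration thus gives a measure that satisfies (6)–(8). The letter $E$ has frequency $1/(N+3)$ in every row, and band boundaries have frequency $1/N$. Hence

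$$p=\frac1{N+3},\qquad c=\frac1{N(N+3)}=\varphi(p).$$

As $N$ ranges over $[2,\infty)$, $p$ ranges over $(0,\frac15]$. Together with (9), this proves the formula in Theorem 2.

Each point of this strictly convex arc is an extreme point of the image of $\mathcal F$ under $(p,c)$. Its preimage in $\mathcal F$ is a nonempty compact face of $M_5$, so it contains an extreme point of $M_5$. ∎

## 5. Three letters with diagonal pairs: proof of Theorem 3

Take $A=\{a,b,E\}$ and put $p=m(E)$. For two consecutive rows, write $L_x$ and $U_x$ for the lower and upper letters in column $x$. Then $v$, $u$ and $w$ are the distributions of $(L_x,U_x)$, $(L_{x+1},U_x)$ and $(L_x,U_{x+1})$ respectively.

### 5.1 The set is not semialgebraic

Let $\mathcal G$ be the face of $M_3^\times$ on which $h$ is supported on $\{Ea,aa,ab,bb,bE\}$ and $v(EE)=p$. Put $r'=u(ba)-v(ba)$.

On $\mathcal G$, the $E$'s fill whole columns. By recurrence, a configuration either contains no $E$ or is divided by these columns into strips of finite width. In the first case each row is constant, again by recurrence, and the contribution to $r'$ is zero.

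Consider a strip between consecutive $E$-columns at distance $n$. Then $n\ge3$, and each row of the strip reads $a^kb^{n-1-k}$ with $1\le k\le n-2$. Suppose a row has the value $k$ and the row above it has the value $k'$. These two rows of the strip contain $\max(k'-k+1,0)$ pairs counted by $u(ba)$, and $\max(k'-k,0)$ pairs counted by $v(ba)$. The difference is $1$ if $k'\ge k$, and $0$ otherwise. Among any $n-2$ consecutive steps, at least one has $k'\ge k$.

Let $\sigma_n$ be the probability that the origin lies in such a strip, counting its left wall as part of it. Then

$$\sum_{n\ge3}\sigma_n\le1,\qquad p=\sum_{n\ge3}\frac{\sigma_n}n,\qquad r'\ge\sum_{n\ge3}\frac{\sigma_n}{n(n-2)}.$$

Equality with $\sigma_n=1$ is attained by letting $k$ run cyclically through $n-2,\dots,1$. For $\lambda>0$ the right side below is negative, and we obtain

$$\min_{\mathcal G}(r'-\lambda p)=\min_{n\ge3}\Big(\frac1{n(n-2)}-\frac\lambda n\Big).$$

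The points $\big(\frac1n,\frac1{n(n-2)}\big)$ lie on the graph of the increasing, strictly convex function $p^2/(1-2p)$. So each $n$ is the unique minimiser on some open interval of positive $\lambda$. The minimum is therefore a piecewise affine function with an infinite discrete set of corners. As in Section 3.2, $M_3^\times$ is not semialgebraic.

### 5.2 A curved piece

We construct another face by imposing five conditions in turn. Each is the equality case of inequalities that are valid on the preceding face.

**(a)** Impose $h(ba)=h(EE)=u(ab)=0$.

**(b)** Say that there is a *straight link* at $x$ if $L_x=U_x=E$, and a *slanted link* at $x$ if $L_x=U_{x+1}=E$. Since $h(EE)=0$, each $E$ in the two rows belongs to at most one link. Hence $v(EE)+w(EE)\le p$. Impose equality. Then each $E$ in either row belongs to exactly one link. Put $c=w(EE)$.

**(c)** If $(L_x,U_x)=(b,E)$, then $L_{x-1}=E$. Hence $v(bE)\le h(Eb)$. If $(L_x,U_x)=(E,a)$, then $U_{x+1}=E$. Hence $v(Ea)\le h(aE)$. Impose both equalities. Then every straight link at $x$ has $L_{x+1}=a$ and $U_{x-1}=b$.

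**(d)** By (c), the $E$ in any pair counted by $u(bE)$ or $u(Ea)$ belongs to a slanted link. Hence $u(bE)\le c$ and $u(Ea)\le c$. Impose both equalities. Then every slanted link at $x$ has $L_{x+2}=b$ and $U_{x-1}=a$.

**(e)** If $(L_x,U_x)=(b,a)$, then $L_{x+1}\ne a$ and $U_{x-1}\ne b$, by (a). Hence

$$v(ba)\le u(ba)+u(Ea),\qquad v(ba)\le u(ba)+u(bE).$$

Both right sides equal $u(ba)+c$. Impose $v(ba)=u(ba)+c$. This gives the two implications

$$U_x=a,\ L_{x+1}\ne a\ \Longrightarrow\ L_x=b;\qquad\quad L_x=b,\ U_{x-1}\ne b\ \Longrightarrow\ U_x=a. \tag{10}$$

Now let a *piece* be a column $ba$, or the two columns of a slanted link. By (d) and (10), both columns adjacent to a slanted link are $ba$.

Suppose that column $x$ is $ba$. If $L_{x+1}=b$, then column $x+1$ is $ba$ by (10). Otherwise $L_{x+1}=E$, and this $E$ starts a slanted link by (c). Similarly, either $U_{x-1}=a$ and column $x-1$ is $ba$, or $U_{x-1}=E$ ends a slanted link.

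Thus two consecutive rows either form a concatenation of pieces, with all links slanted, or contain no piece, with all links straight. Let $q$ be the probability of the first case. Then $q=v(ba)+2c$.

The two marginals of $u$ agree and $u(ab)=0$, so $u(ba)+u(bE)=u(Eb)$. The left side equals $v(ba)$ by (d) and (e). The right side is the density $p-c$ of straight links, by (c) and (d). Hence $q=p+c$.

For an ergodic measure, Lemma 7 gives $c=pq$, and so $c=p^2/(1-p)$. This function is strictly convex. As in Section 4.3, we conclude that $c\ge p^2/(1-p)$ on the whole face.

To attain this bound, fix $N\ge2$ and use the array of Section 4.1 again. For $y$ in band $j$, let row $y$ be the concatenation of the words $Ea^{k(i,y)}b^{l(i,y)}$, with the $i$-th word starting in column $n_i+i+j$. By (P1)–(P3), this configuration has the following properties.

* Within a band, all links are straight. The pairs $(L_{x+1},U_x)$ lie in $\{aa,bb,aE,Eb\}$, and the vertical pairs lie in $\{EE,aa,ab,bb\}$.
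* Between bands $j-1$ and $j$, all links are slanted. If the $i$-th link is at $x$, then $L_{x+1}=U_x$. This letter is $a$ if $\varepsilon(i,j)=1$, and $b$ otherwise. All other columns are $ba$, and at least one of them lies between any two consecutive links.
* The horizontal pairs $ba$ and $EE$ never occur. The horizontal pair $Eb$ occurs only in the last row of a band, and $aE$ only in the first.

These properties give (a)–(d) and the implications (10), and hence (e). Averaging yields

$$p=\frac1{N+1},\qquad c=\frac1{N(N+1)}=\frac{p^2}{1-p}.$$

The boundary of the image of the face under $(p,c)$ therefore contains the arc $c=p^2/(1-p)$, $0<p\le\frac13$. ∎

## 6. A fixed alphabet: proof of Theorem 4

We use the following theorem of Durand, Romashchenko and Shen [8] and of Aubrun and Sablik [9]. We state it after the standard recoding of a shift of finite type by nearest-neighbour rules.

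> Let $Z\subseteq\{0,1\}^{\mathbb Z}$ be the set of sequences that avoid a given recursively enumerable set of words. Then there are a finite alphabet $B$, sets of allowed horizontal and vertical pairs over $B$, and a map $\pi:B\to\{0,1\}$ with the following property. The sitewise images under $\pi$ of the configurations in which all pairs are allowed are exactly the configurations $(x,y)\mapsto z_x$ with $z\in Z$.

Fix a recursively enumerable, undecidable set $K\subseteq\{4,5,\dots\}$. Apply the theorem to the set $Z$ of sequences that avoid $10^{n-1}1$ for all $n\in K$. Consider the fixed alphabet

$$C=\{(s,t)\in\{a,b,D,E\}\times B:\ s=E\iff\pi(t)=1\}.$$

Evaluate the functionals $r$ and $p$ of Theorem 1 on the first coordinate. Let $\delta'$ be the total density of forbidden pairs in the second coordinate, and put $F=r+\delta'$.

For $n\ge4$ let $\lambda_n=4/(2n-3)$, which lies strictly between $\frac2{n-1}$ and $\frac2{n-2}$. Clearly $\min(F-\lambda_np)\ge e(\lambda_n)$. We claim that equality holds if and only if $n\notin K$.

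Suppose that $n\notin K$. The periodic sequence that repeats $10^{n-1}$ lies in $Z$, so it is represented by a configuration over $B$ with no forbidden pair. Superimpose this configuration on $\xi_n$, aligning the $1$'s with the $E$'s, and average. The resulting measure has $F-\lambda_np=e(\lambda_n)$.

Conversely, suppose that equality holds. The minimum is attained, by compactness. A minimiser has $\delta'=0$, and its first coordinate minimises $r-\lambda_np$. By Lemma 6, the first coordinate contains $Ea^{n-2}DE$ with positive probability. Hence some sequence in $Z$ contains $10^{n-1}1$, and so $n\notin K$.

By Theorem 1, the rational number $e(\lambda_n)=\frac1{n(n-1)}-\frac{\lambda_n}n$ is computable from $n$. An algorithm as in the statement of Theorem 4 would therefore decide $K$. ∎
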